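\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}

\begin{document}
\title{Finite groups of skew lines in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite set of skew lines in $\PP^3$ defines a subgroup of $\PGL_2$, generated
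by the projections of the lines onto each other. When this group is finite, it
produces sets of points whose general projection is a complete intersection.
It was recently asked for which $q$ the groups $\PSL_2(\FF_q)$ and
$\PGL_2(\FF_q)$ arise in this way, and whether there is a uniform construction.
We prove that they arise exactly when $q\ge 3$, all from one family of
configurations of five lines. More generally, we determine which finite subgroups
of $\PGL_2$ arise over an algebraically closed field of positive characteristic.
For groups with no fixed point, the dihedral groups are the only exceptions. For
affine groups, the answer is governed by the largest size of a plane set whose
slopes are roots of unity. We bound this size by means of a logarithmic vector
field, and we compute it when the characteristic is large.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic $p>0$, and let
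$\LL=\{L_1,\dots,L_r\}$ be a set of $r\ge 3$ pairwise skew lines in
$\PP^3=\PP^3(K)$. We call $\LL$ a \emph{configuration}. For three distinct
indices $i,j,k$, the projection from $L_k$ is the isomorphism
$$
f_{ijk}:L_i\longrightarrow L_j,\qquad P\longmapsto \langle P,L_k\rangle\cap L_j .
$$
In \cite{C} Chiantini, Farnik, Favacchio, Harbourne, Migliore, Szemberg and
Szpond attached the following group to $\LL$.

\begin{Definition}
The \emph{group} $G_\LL$ of the configuration consists of the automorphisms of
$L_1$ that are compositions of maps $f_{ijk}$. It is a subgroup of $\PGL_2(K)$,
well defined up to conjugacy and independent of the choice of $L_1$. A subgroup
of $\PGL_2(K)$ is called \emph{realizable} if it is conjugate to some $G_\LL$.
\end{Definition}

The motivation of \cite{C} comes from geproci sets, that is, finite subsets of
$\PP^3$ whose general projection to a plane is a complete intersection. Finite
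orbits of the maps $f_{ijk}$ are a main source of such sets, so one wants to know
which finite groups are realizable.

\smallskip

Let us recall the candidates. By a theorem of Dickson (see \cite{D}, and
\cite{Fab} for a modern account), a finite subgroup of $\PGL_2(K)$ is conjugate
to one of the following groups. Here $w$ is an affine coordinate on $\PP^1$, the
integer $n$ is prime to $p$, and $\mu_n$ is the group of $n$-th roots of unity.
\begin{itemize}
\item[(a)] An \emph{affine} group
$V\rtimes\mu_n=\{w\mapsto \zeta w+v \mid \zeta\in\mu_n,\ v\in V\}$, where $n\ge1$
and $V\subset K$ is a finite dimensional vector space over $\FF_p(\mu_n)$.
\item[(b)] A \emph{dihedral} group, generated by $\mu_n$ and $w\mapsto 1/w$,
where $n\ge 2$.
\item[(c)] For $p$ odd, a group isomorphic to $A_4$, $S_4$ or $A_5$. There is one
conjugacy class of each.
\item[(d)] $\PSL_2(\FF_q)$ or $\PGL_2(\FF_q)$, where $q$ is a power of $p$.
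\end{itemize}
The affine groups are those that fix a point of $\PP^1$.

\smallskip

The closest earlier work is that of Favacchio \cite{Fav}. He describes $G_\LL$ by
means of $2\times2$ matrices, and he gives families of examples with cyclic and
elementary abelian groups. He also realizes $A_4$, $S_4$ and $A_5$, and he
excludes the non abelian dihedral groups in the non modular case. According to
the recent survey \cite{S}, examples of type (d) have been obtained by reduction
modulo $p$ for certain prime values of $q$, the two groups being distinguished by
the square class of a determinant. Problem 8.5 of that survey asks for which prime
powers $q$ the groups $\PSL_2(\FF_q)$ and $\PGL_2(\FF_q)$ are realizable, and
whether a uniform construction exists.

We answer both questions, and we decide realizability for all the other groups in
the list. One number is needed for the affine groups.

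\begin{Definition}\label{def-N}
Let $n\ge3$ be prime to $p$. A finite set $T\subset K^2$ is \emph{of type $n$} if
the slopes of the lines joining two points of $T$ belong to $\mu_n$, and the
ratios of these slopes generate $\mu_n$. We denote by $N(p,n)$ the largest size
of such a set.
\end{Definition}

We will see that these sets can be normalized to lie in the finite plane
$\FF_p(\mu_n)^2$, so $N(p,n)$ is the result of a finite computation.

\begin{Theorem}\label{main}
A finite subgroup $G\subset\PGL_2(K)$ is realizable if and only if it is not
conjugate to one of the following:
\begin{itemize}
\item a group of order two or a dihedral group;
\item an affine group $V\rtimes\mu_2$, with $p$ odd;
\item an affine group $V\rtimes\mu_n$, with $n\ge3$ and
$\dim_{\FF_p(\mu_n)}V>N(p,n)-3$.
\end{itemize}
In particular $\PSL_2(\FF_q)$ and $\PGL_2(\FF_q)$ are realizable if and only if
$q\ge3$. For every realizable finite group with no fixed point, the least
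possible number of lines is five.
\end{Theorem}

In Section \ref{sec-mat} we recall the matrix description of $G_\LL$. We deduce
that a configuration whose group is a non trivial subgroup of $\PGL_2(\FF_q)$ is
defined over $\FF_q$ (Corollary \ref{spread}).

In Section \ref{sec-nofix} we treat the groups with no fixed point. The uniform
construction is given in Theorem \ref{uniform}. In Section \ref{sec-fix} we treat
the affine groups, and this completes the proof of Theorem \ref{main}.

Section \ref{sec-N} is about the number $N(p,n)$. We compute it for two families
of values of $n$, we bound it for $p>n$, and we show that it equals
$2\lfloor n/2\rfloor+1$ when $p$ is large with respect to $n$. We do not obtain a
closed formula for all pairs $(p,n)$. Problem 8.5 of \cite{S} also asks for a
classification up to projective equivalence of the configurations with a given
group, and we do not settle that part.

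\section{Skew lines and matrices}\label{sec-mat}

We use the description of \cite{C} and \cite{Fav}. Write $K^4=K^2\oplus K^2$. Let
$L_\infty$ be the line defined by $0\oplus K^2$ and, for a $2\times2$ matrix $M$,
let $L_M$ be the line defined by $\{(v,Mv)\mid v\in K^2\}$. The lines skew to
$L_\infty$ are exactly the lines $L_M$. Two lines $L_M$ and $L_{M'}$ are skew if
and only if $M-M'$ is invertible.

A configuration of $r$ lines is thus given, up to projective equivalence, by a
set $\MM$ of $r-1$ matrices whose differences are invertible. By a
\emph{difference} we always mean a difference of two distinct elements of $\MM$.
If $M_0\ne M_1$ belong to $\MM$, the substitution
\begin{equation}\label{normalize}
M\longmapsto (M_1-M_0)^{-1}(M-M_0)
\end{equation}
comes from a change of coordinates of $\PP^3$. After it, $\MM$ contains $0$ and
the identity $I$, and we say that $\MM$ is \emph{normalized}. We write $[D]$ for
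the class in $\PGL_2(K)$ of an invertible matrix $D$.

\begin{Lemma}\label{generators}
If $\MM$ is normalized, then $G_\LL$ is generated by the classes of the
differences. In general, it is conjugate to the group generated by the classes
$[D_1^{-1}D_2]$, where $D_1$ and $D_2$ are differences.
\end{Lemma}

\begin{proof}
Identify $L_M$ with $\PP^1$ by the first factor of $K^4$, and $L_\infty$ with
$\PP^1$ by the second. The projection $L_M\to L_{M'}$ from $L_\infty$ is the
identity. The projection from $L_{M''}$ is induced by the linear map
$(v,v')\mapsto v'-M''v$. Hence it is $[M-M'']$ as a map $L_M\to L_\infty$, and it
is $[M'-M'']^{-1}[M-M'']$ as a map $L_M\to L_{M'}$.

So $G_\LL$ lies in the group generated by the differences. If $\MM$ is
normalized, the projection $L_I\to L_\infty$ from $L_0$ is also the identity. Any
two lines are then joined by a chain of projections equal to the identity, and so
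each $[M-M'']$ belongs to $G_\LL$. The second assertion follows by applying
\eqref{normalize}.
\end{proof}

\begin{Remark}\label{four}
Conjugating a normalized set $\MM$ by a matrix conjugates its group. A realizable
group is therefore \emph{equal} to the group of some normalized $\MM$. Notice also
that the differences of $\{0,I,A\}$ commute, so a non abelian group needs at least
five lines.
\end{Remark}

The following elementary fact will be used several times.

\begin{Lemma}\label{rigid}
Let $F\subset E$ be fields, and let $T\subset E^m$ be a non collinear set.
Suppose that every difference of two points of $T$ is proportional to a vector of
$F^m$. If two points of $T$ belong to $F^m$, then $T\subset F^m$.
\end{Lemma}

\begin{proof}
Let $P_0$ and $P_1$ be the two points, and let $\ell$ be the line joining them. A
point $P\in T$ outside $\ell$ is the intersection of the distinct lines $P_0P$ and
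$P_1P$. Both are defined over $F$, so $P\in F^m$. There is at least one such point
$P$. A point $Q\in T\cap\ell$ is the intersection of $\ell$ and $PQ$, so it also
lies in $F^m$.
\end{proof}

\begin{Corollary}\label{spread}
Suppose that $G_\LL$ is not trivial. Then $G_\LL$ is conjugate to a subgroup of
$\PGL_2(\FF_q)$ if and only if $\LL$ is projectively equivalent to a set of lines
defined over $\FF_q$. In this case $\LL$ has at most $q^2+1$ lines.
\end{Corollary}

\begin{proof}
Let $\MM$ be normalized, with group contained in $\PGL_2(\FF_q)$. It contains a
non scalar matrix, so it is not collinear in the space of matrices. By Lemma
\ref{rigid}, all its entries belong to $\FF_q$. The converse is clear. The bound
follows by counting the points of $\PP^3(\FF_q)$.
\end{proof}

\section{Groups with no fixed point}\label{sec-nofix}

We begin with the obstruction. The argument needs no assumption on the
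characteristic.

\begin{Proposition}\label{dihedral}
A dihedral group is not realizable. In particular
$\PSL_2(\FF_2)=\PGL_2(\FF_2)$ is not realizable.
\end{Proposition}

\begin{proof}
Suppose that the group of a normalized set $\MM$ is dihedral. Then each
difference is diagonal or antidiagonal. If a nonzero $M\in\MM$ were antidiagonal,
$M-I$ would be neither. Hence $\MM$ consists of diagonal matrices, and its group
does not contain $w\mapsto1/w$, a contradiction. For $p=2$, the group
$\PGL_2(\FF_2)$ is conjugate to the dihedral group with $n=3$.
\end{proof}

\subsection{The groups $\PSL_2(\FF_q)$ and $\PGL_2(\FF_q)$}
Recall that $\PSL_2(\FF_q)$ consists of the classes of the matrices over $\FF_q$
whose determinant is a nonzero square. For every $q\ge3$ there is an element
$a\in\FF_q\setminus\{0,1\}$ such that $\FF_p(a)=\FF_q$, for instance a generator
of $\FF_q^*$.

\begin{Theorem}\label{uniform}
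Let $q\ge3$ be a power of $p$, let $a$ be as above, and let $c\in\FF_q^*$. Put
$$
A=\begin{pmatrix}a&1\\0&a\end{pmatrix},\qquad
B=\begin{pmatrix}a&0\\c&a\end{pmatrix}.
$$
The five lines $L_\infty,L_0,L_I,L_A,L_B$ are pairwise skew. Their group is
$\PSL_2(\FF_q)$ if $c$ is a square in $\FF_q$, and $\PGL_2(\FF_q)$ otherwise.
\end{Theorem}

When $q$ is even, every $c$ is a square and the two groups coincide.

\begin{proof}
We have
$$
\det A=\det B=a^2,\quad \det(A-I)=\det(B-I)=(a-1)^2,\quad \det(A-B)=c .
$$
So the lines are skew, and the group $H$ generated by $[A]$, $[A-I]$, $[B]$ and
$[B-I]$ lies in $\PSL_2(\FF_q)$. By Lemma \ref{generators}, $G_\LL$ is generated
by $H$ and $[A-B]$. It is therefore enough to prove that $H=\PSL_2(\FF_q)$.

If $q=p$, the powers of $[A]$ and $[B]$ give all the upper and lower unipotent
matrices over $\FF_p$, and these generate $\PSL_2(\FF_p)$.

Let us now suppose that $q>p$. The elements $[A]$ and $[A-I]$ are the
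translations
$$
w\longmapsto w+\frac1a,\qquad w\longmapsto w+\frac1{a-1}.
$$
The ratio of their lengths is $\rho=1-1/a$, which does not belong to $\FF_p$.
Hence $p^2$ divides the order of $H$. This excludes the types (b) and (c) of
Dickson's list. Type (a) is excluded too, since $[A]$ fixes only $\infty$ and
$[B]$ fixes only $0$. So $H$ is conjugate to $\PSL_2(\FF_{q_0})$ or
$\PGL_2(\FF_{q_0})$ for some power $q_0$ of $p$.

The fixed point of a non trivial unipotent element of $\PGL_2(\FF_{q_0})$ is
defined over $\FF_{q_0}$, and $\PSL_2(\FF_{q_0})$ is transitive on
$\PP^1(\FF_{q_0})$. We can therefore choose the conjugating element so that it
fixes $\infty$. It then multiplies the lengths of all translations by one
constant. The translations of $\PGL_2(\FF_{q_0})$ have their lengths in
$\FF_{q_0}$, so $\rho\in\FF_{q_0}$. It follows that
$\FF_q=\FF_p(\rho)\subset\FF_{q_0}$, and
$$
|H|\ge|\PSL_2(\FF_{q_0})|\ge|\PSL_2(\FF_q)| .
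$$
Hence $H=\PSL_2(\FF_q)$.
\end{proof}

\subsection{The polyhedral groups}
Configurations with these groups were constructed in \cite{Fav}. We need them in
every odd characteristic, including those that divide the order of the group, so
we give a direct verification.

\begin{Proposition}\label{polyhedral}
For $p$ odd, each of $A_4$, $S_4$ and $A_5$ is the group of five skew lines.
\end{Proposition}

\begin{proof}
Identify the algebra of $2\times2$ matrices with the quaternion algebra over $K$,
with basis $1,i,j,k$. The determinant is the norm, and the trace is twice the real
part. We use sets $\MM=\{0,1,A,B\}$. Recall that $A_4$, $S_4$ and $A_5$ have the
presentations
$$
\langle x,y\mid x^m=y^2=(xy)^3=1\rangle,\qquad m=3,4,5 .
$$
Recall also that $[X]^3=1$ when $(\operatorname{tr}X)^2=\det X\ne0$.

$\bullet$ Let $A=(1+i+j+k)/2$ and $B=(1+i+j-k)/2$. The three elements $A$, $B$ and
$C=A^{-1}B$ have trace $1$ and determinant $1$. Each of them satisfies $X-1=X^2$
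and $X^3=-1$. Since $-k=B-A=AC^2$, the group is generated by $x=[A]$ and $y=[k]$.
These have orders $3$ and $2$, and $Ak$ has trace $-1$ and determinant $1$. The
group is a quotient of $A_4$ of even order, so it is $A_4$.

$\bullet$ Let $A=i$ and $B=j$, and put $x=[1-i]$ and $y=[i-j]$. Then $x^2=[i]$,
and conjugation by $i-j$ sends $i$ to $-j$. Hence $x$ and $y$ generate the group.
They have orders $4$ and $2$, and $(1-i)(i-j)=1+i-j+k$ has trace $2$ and
determinant $4$. The group is a quotient of $S_4$ with an element of order $4$, so
it is $S_4$.

$\bullet$ Let $\tau\in K$ satisfy $\tau^2=\tau+1$, and let
$$
A=(\tau+i+\tau^{-1}j)/2,\qquad B=(\tau+i-\tau^{-1}j)/2 .
$$
The elements $A$, $B$ and $C=A^{-1}B$ have trace $\tau$ and determinant $1$. Each
of them satisfies $X^3=\tau(X-1)$ and $X^5=-1$. Since $-j=\tau(B-A)=AC^3$, the
group is generated by $x=[A^2]$ and $y=[j]$. The element $A^2j=\tau Aj-j$ has
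trace $-1$ and determinant $1$. The group is a non trivial quotient of $A_5$, so
it is $A_5$.

In each case the formulas also show that all the differences are invertible.
\end{proof}

\section{Groups with a fixed point}\label{sec-fix}

Let $\MM$ be normalized, with group $V\rtimes\mu_n$. Its elements are upper
triangular, and we write them as
$$
M=\begin{pmatrix}x&y\\0&z\end{pmatrix}.
$$
A difference $M-M'$ acts on $\PP^1$ by
\begin{equation}\label{affine}
w\longmapsto \frac{x-x'}{z-z'}\,w+\frac{y-y'}{z-z'} .
\end{equation}
The points $(z,x)$ are pairwise distinct. They form a set $T\subset K^2$ that
contains $(0,0)$ and $(1,1)$, and whose slopes generate $\mu_n$. We first deal
with the two smallest values of $n$.

\begin{Proposition}\label{small}
For $p$ odd, no group $V\rtimes\mu_2$ is realizable. A finite group of
translations $V$ is realizable if and only if $|V|\ne2$.
\end{Proposition}

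\begin{proof}
A non collinear plane set has at least three slopes. So if $n=2$, the set $T$ is
collinear and all its slopes are equal to $1$. They do not generate $\mu_2$, a
contradiction. If $n=1$ and $|V|=2$, the same argument applies to the points
$(z,y)$, whose slopes generate $V$ and include $0$.

The trivial group is the group of three lines. If $|V|\ge3$, take the matrices
$$
\begin{pmatrix}t&t^2\\0&t\end{pmatrix},\qquad t\in V .
$$
Their differences act as the translations by $t+t'$, with $t\ne t'$. For $v\ne0$
in $V$, choose $t\in V\setminus\{0,v\}$. Then $v=(t+v)-(t+0)$, so the group is $V$
by Lemma \ref{generators}.
\end{proof}

From now on $n\ge3$ and $F=\FF_p(\mu_n)$. A set of type $n$ is not collinear. By a
translation and a rescaling of the two coordinates, we can move two of its points
to $(0,0)$ and $(1,1)$. This divides all the slopes by one of them, so the set is
still of type $n$. By Lemma \ref{rigid} it now lies in $F^2$. Its points have
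distinct first coordinates, so it has at most $|F|$ points.

On the other hand, consider the regular polygon
\begin{equation}\label{polygon}
T_n=\{(\zeta,-\zeta^{-1})\mid\zeta\in\mu_n\}.
\end{equation}
Its slopes are the numbers $(\zeta\zeta')^{-1}$ with $\zeta\ne\zeta'$. Since
$n\ge3$, every element of $\mu_n$ is a ratio of two of them. So $T_n$ is of type
$n$, and
\begin{equation}\label{trivial-bounds}
n\le N(p,n)\le|F| .
\end{equation}

\begin{Theorem}\label{thm-affine}
For $n\ge3$, the group $V\rtimes\mu_n$ is realizable if and only if
$$
\dim_FV\le N(p,n)-3 .
$$
A configuration with this group has at least $\dim_FV+4$ lines and at most
$N(p,n)+1$ lines, and the upper bound is attained.
\end{Theorem}

\begin{proof}
Conjugation by the translation of length $c$ leaves $x$ and $z$ unchanged, and it
replaces $y$ by $y+c(z-x)$. If $c\in V$, it preserves the group $V\rtimes\mu_n$.

Suppose first that $V\rtimes\mu_n$ is the group of a normalized set $\MM$. The set
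$T$ is of type $n$, so $T\subset F^2$ and $|T|\le N(p,n)$. For $M\ne0$, formula
\eqref{affine} with $M'=0$ gives $y/z\in V$, and hence $y\in V$. Choose
$M_2\in\MM$ with $x_2\ne z_2$, and conjugate by the translation of length
$y_2/(x_2-z_2)\in V$. The entry $y$ now vanishes for the three matrices $0$, $I$
and $M_2$.

Let $V'\subset V$ be the $F$-span of all the entries $y$. It has dimension at most
$|T|-3$. By \eqref{affine} all the generators belong to $V'\rtimes\mu_n$, so
$V'=V$. Since there are $|T|+1$ lines, this proves all the inequalities.

\smallskip

Conversely, suppose that $\dim_FV\le N(p,n)-3$. Let $T\subset F^2$ be a set of
type $n$ with $N(p,n)$ points, containing $(0,0)$, $(1,1)$ and a point $(z_2,x_2)$
with $x_2\ne z_2$. Choose a function $y:T\to V$ that vanishes at these three
points and whose values span $V$ over $F$. This defines a normalized set $\MM$.
Its differences are invertible, because the slopes of $T$ are finite and nonzero.

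By \eqref{affine}, its group $G$ lies in $V\rtimes\mu_n$ and maps onto $\mu_n$.
The translations of $G$ form a subgroup $V'\subset V$ that is stable under
$\mu_n$, hence an $F$-subspace. Take an element $w\mapsto\zeta w+v$ of $G$ with
$\zeta$ of order $n$. Together with $V'$ it generates $G$, and its fixed point
$v/(1-\zeta)$ lies in $V$. So a translation of some length $c\in V$ conjugates $G$
onto $V'\rtimes\mu_n$. As in the first part, this gives
$$
y+c(z-x)\in V'\qquad\text{at every point of }T .
$$
At the point $(z_2,x_2)$ we get $c\in V'$. Then all the values of $y$ lie in $V'$,
so $V'=V$ and $G=V\rtimes\mu_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We go through Dickson's list. Type (a) is covered by Proposition \ref{small} and
Theorem \ref{thm-affine}, type (b) by Proposition \ref{dihedral}, and type (c) by
Proposition \ref{polyhedral}. Type (d) is covered by Theorem \ref{uniform} for
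$q\ge3$, and by Proposition \ref{dihedral} for $q=2$. The groups of types (c) and
(d) are not abelian, so five lines are necessary by Remark \ref{four}.
\end{proof}

\section{Behaviour of the number $N(p,n)$}\label{sec-N}

Theorem \ref{thm-affine} leads to the following question:
\begin{center}
\emph{How much larger than the regular polygon can a set of type $n$ be?}
\end{center}
This depends on the characteristic. We first give two families for which the upper
bound in \eqref{trivial-bounds} is attained.

\begin{Example}\label{center}
The lines joining the origin to the points of the polygon \eqref{polygon} have
slopes $-\zeta^{-2}$. If $-1\in\mu_n$, we can therefore add the origin, and
$N(p,n)\ge n+1$. In particular $N(p,q-1)=q$ for every power $q\ge4$ of $p$. So
$V\rtimes\FF_q^*$ is realizable if and only if $\dim_{\FF_q}V\le q-3$.
\end{Example}

\begin{Example}\label{frobenius}
Let $q_0$ be a power of $p$, let $q=q_0^m$ with $m\ge2$, and let
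$n=(q-1)/(q_0-1)$. Since $n>\sqrt q$, we have $\FF_p(\mu_n)=\FF_q$. The slopes of
the graph $\{(z,z^{q_0})\mid z\in\FF_q\}$ are the $(q_0-1)$-th powers in
$\FF_q^*$, which are the elements of $\mu_n$. Hence $N(p,n)=q$. For $m=2$ this
number is $(n-1)^2$.
\end{Example}

Such quadratic growth is only possible in small characteristic. The next bound is
of the kind proved by Sz\H{o}nyi \cite{Sz} for directions in a plane of prime
order, and by Anzis and Toh\u{a}neanu \cite{AT} for complex supersolvable
arrangements. We obtain it from a logarithmic vector field of the dual line
arrangement, using the classical fact that invariant lines lie in the inflection
curve (see \cite{P}).

\begin{Proposition}\label{linear-bound}
If $p>n$, then $N(p,n)\le 2n-3$.
\end{Proposition}

\begin{proof}
Let $T=\{(z_i,x_i)\}$ be a set of type $n$ with $N$ points. In the plane with
coordinates $(s,u)$, consider the lines $u=\ell_i(s)=x_i-z_is$. They have distinct
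slopes $\ell_i'$, they are not concurrent, and any two of them meet over a root of
$P(s)=s^n-1$. Let
$$
g(s,u)=P(s)\sum_i\ell_i'\prod_{j\ne i}\frac{u-\ell_j(s)}{\ell_i(s)-\ell_j(s)} .
$$
This is the unique element of $K(s)[u]$ of degree less than $N$ in $u$ such that
$g(s,\ell_i(s))=P(s)\ell_i'$ for all $i$.

We claim that $g$ is a polynomial. Its poles can only lie over $\mu_n$. Let $\OO$
be the local ring of $K[s]$ at $\zeta\in\mu_n$. Group the lines according to the
value $\alpha=\ell_i(\zeta)$, and let $R_\alpha$ be the product of the $u-\ell_i$
in one group. The $R_\alpha$ are monic and pairwise comaximal in $\OO[u]$. The
polynomial $(u-\alpha)P(s)/(s-\zeta)$ restricts to $P\ell_i'$ on each line of the
group. By the Chinese remainder theorem, the interpolation problem has a solution
in $\OO[u]$ of degree less than $N$. By uniqueness this solution is $g$, and the
claim follows.

The formula shows that $g$ has total degree at most $n$. Its part of degree $n$ is
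$s^n$ times the Lagrange polynomial in $u/s$ that takes the value $\ell_i'$ at
$\ell_i'$. Hence $g=s^{n-1}u+h$ with $\deg h\le n-1$.

The vector field $P\partial_s+g\partial_u$ is tangent to our $N$ lines. Put
\begin{align*}
J&=Pg_s+gg_u-P'g\\
 &=s^{n-1}\bigl(sh_s+uh_u-(n-1)h\bigr)+hh_u-h_s-(n-1)s^{n-2}u .
\end{align*}
By Euler's relation, $\deg J\le2n-3$. For any line $u=\ell(s)$, the polynomial
$\varphi(s)=g(s,\ell(s))-P(s)\ell'$ satisfies
\begin{equation}\label{ode}
J(s,\ell(s))=P\varphi'+\bigl(g_u(s,\ell(s))-P'\bigr)\varphi .
\end{equation}
So $J$ vanishes on the $N$ lines, and it remains to show that $J\ne0$.

Suppose that $J=0$. Take a point $(s_0,u_0)$ with $P(s_0)\ne0$, and let $\ell$ be
the line through it with slope $g(s_0,u_0)/P(s_0)$. Then $\varphi(s_0)=0$. If
$\varphi\ne0$, its order $m$ at $s_0$ satisfies $1\le m\le n<p$. Then $P\varphi'$
has order $m-1$, which contradicts \eqref{ode}. Hence $\varphi=0$.

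As the point varies, we obtain infinitely many lines on which $g=P\ell'$. Such a
line, if it differs from $\ell_i$, can meet $\ell_i$ only over $\mu_n$ or at
infinity. Now choose three non concurrent lines among the $\ell_i$. Any other line
meets their union in at least two distinct points of the projective plane, and for
our lines these points belong to a fixed finite set. So there are only finitely
many such lines, a contradiction.
\end{proof}

\begin{Example}
For $p\ge5$, Proposition \ref{linear-bound} and the lower bounds above give
$N(p,3)=3$ and $N(p,4)=5$. Example \ref{frobenius} gives $N(2,3)=4$ and
$N(3,4)=9$. So a non abelian group $V\rtimes\mu_3$ is realizable only when $p=2$
and $|V|=4$. The group $V\rtimes\mu_4$ is realizable exactly when $\dim_FV\le2$ if
$p\ge5$, and exactly when $\dim_FV\le6$ if $p=3$.
\end{Example}

In large characteristic the regular polygon, together with its centre when $n$ is
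even, is optimal.

\begin{Corollary}
Fix $n\ge3$. For all but finitely many $p$ we have
$N(p,n)=2\lfloor n/2\rfloor+1$. For these $p$, the group $V\rtimes\mu_n$ is
realizable if and only if $\dim_FV\le2\lfloor n/2\rfloor-2$.
\end{Corollary}

\begin{proof}
The lower bound comes from \eqref{trivial-bounds} and Example \ref{center}. Put
$m=2\lfloor n/2\rfloor+2$, and suppose that $N(p,n)\ge m$ for infinitely many $p$.
In each of these characteristics there are $m$ non collinear points with all their
slopes in $\mu_n$. This property is expressed by a fixed system of polynomial
equations and inequations with integer coefficients. By the Nullstellensatz, the
system also has a solution over $\CC$.

A complex linear change of coordinates sends the slopes of modulus one to real
directions. After a translation and a complex homothety, two of the points are
real. By Lemma \ref{rigid}, all of them are real. We have thus obtained $m$ non
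collinear points of $\RR^2$ that determine at most $n<m$ directions. This
contradicts the theorem of Ungar \cite{U}, by which an even number $m$ of non
collinear points of the real plane determine at least $m$ directions. The last
assertion follows from Theorem \ref{thm-affine}.
\end{proof}

\end{document}
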